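\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Nbar}{\overline N}
\newcommand{\Sbar}{\overline\Sigma}

\begin{document}

\title{Homotopy connectivity of tropicalizations}
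\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the tropicalization of an irreducible variety of codimension $c$ in an $n$-dimensional torus over a henselian field is $(k-1)$-connected when $n>kc$, provided that the same inequality holds in all quotient tori. Its reduced homology in degrees less than $k$ still vanishes after removing $n-kc-1$ line-free closed convex sets and a rational polyhedral set of dimension $n-kc-2$. These bounds are sharp and hold in all characteristics. The case $k=1$ recovers the connectivity theorems of Cartwright--Payne and Maclagan--Yu.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field with a real valuation, and let $X$ be an irreducible closed subvariety of dimension $d>0$ and codimension $c$ in the torus $T=\GG_m^n$. Its tropicalization $\Trop(X)\subset\RR^n$ is a finite union of $d$-dimensional polyhedra. All polyhedra in this paper have rational slopes. We assume that $K$ is \emph{henselian}, meaning that its valuation extends uniquely to an algebraic closure. This holds if $K$ is algebraically closed, complete, trivially valued, or real closed with convex valuation ring.

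For a quotient torus $T'$ of $T$, let $X'$ be the closure of the image of $X$ in $T'$. Given an integer $k\geq1$, we say that $X$ is \emph{$k$-thick} if
\[
\dim T' > k\cdot\codim(X',T')
\]
for every quotient $T'$ of positive dimension, including $T$ itself. This condition can be read from $\Trop(X)$, because $\Trop(X')$ is a linear projection of it.

\begin{thm}\label{thm:main}
Suppose $X$ is irreducible and $k$-thick, where $k=1$ if $X=T$, and set $m=n-kc$.
\begin{enumerate}
\item The space $\Trop(X)$ is $(k-1)$-connected, that is, $\pi_i(\Trop(X))$ is trivial for $i<k$.
\item Let $S\subset\RR^n$ be a union of at most $m-1$ closed convex sets that contain no lines, together with finitely many polyhedra of dimension at most $m-2$. Then $\widetilde H_i(\Trop(X)\smallsetminus S;\ZZ)=0$ for $i<k$.
\end{enumerate}
\end{thm}

\noindent There is no hypothesis on the singularities of $X$ or of its initial degenerations. Say that $X$ is \emph{nondegenerate} if $\dim X'=\min(d,\dim T')$ for every $T'$. Such a variety is $k$-thick exactly when $n>kc$. Thus the tropicalization of a nondegenerate irreducible variety of codimension $c\geq1$ is $(\lceil n/c\rceil-2)$-connected. In particular, it is simply connected if $d>n/2$.

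The earlier connectivity theorems for arbitrary irreducible varieties are the case $k=1$. Indeed, a geometrically irreducible variety is $1$-thick in the smallest translate of a subtorus that contains it, and then $m=d$. Taking $S$ to be the $(d-2)$-skeleton of $\Trop(X)$ gives the theorem of Cartwright and Payne that $\Trop(X)$ is connected through codimension~1 \cite[Theorem~1]{CP}. When there is no lineality space, we may add $d-1$ closed facets to $S$. This gives the strengthening proved by Maclagan and Yu in characteristic zero \cite{MY} and extended to all characteristics in \cite{GHM}. Lee has since proved an analogue of the latter result for uniquely balanced complexes \cite{Lee}. All of these are statements about $\pi_0$.

Vanishing of higher rational homology is known under smoothness and transversality hypotheses, by work of Hacking \cite{Hacking}, Helm and Katz \cite{HK}, and Hiatt, Simpson, Wang, and Wu \cite{HSWW}. The last paper also shows that the link of a tropical fan need not be a bouquet of spheres, even for a sch\"on variety. The models for Theorem~\ref{thm:main} come instead from projective geometry. They are the connectedness theorem of Fulton and Hansen and its consequences for fundamental groups \cite{FH,FL}, Debarre's version for abelian varieties \cite{Debarre}, and the vanishing theorems of Faltings, Huneke, and Lyubeznik for singular varieties, which are also governed by the ratio $n/c$ \cite{Faltings,HL,Lyubeznik}. These results do not transfer directly, because the map from the analytification of $X$ to $\Trop(X)$ may have disconnected fibers, and so may create homology.

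\bigskip

The next two examples show that a condition on quotient tori is needed (Example~\ref{ex:quotient}), and that none of the numerical bounds in Theorem~\ref{thm:main} can be improved, for any $k\geq2$ and $c\geq1$ (Example~\ref{ex:sharp}). In both, $K$ is the field of Puiseux series $\CC\{\!\{t\}\!\}$.

\begin{ex}\label{ex:quotient}
For $k\geq2$, let $Y\subset\GG_m^k$ be the irreducible hypersurface defined by
\[
1+t\bigl(x_1+\cdots+x_k+(x_1\cdots x_k)^{-1}\bigr).
\]
The complement of $\Trop(Y)$ has a bounded component, so $H_{k-1}(\Trop(Y);\QQ)\neq0$. The product $Y\times\GG_m^{n-k}$ is a hypersurface in a torus of arbitrarily large dimension, and its tropicalization has the same homology.
\end{ex}

\begin{ex}\label{ex:sharp}
Fix $k\geq2$, $c\geq1$, and $m\geq0$, and set $n=kc+m$ and $d=n-c$. We construct a nondegenerate irreducible $X$ of codimension $c$, and a union $S$ of $m$ line-free polyhedra of dimension $m-1$, such that $H^{k-1}(\Trop(X)\smallsetminus S;\QQ)\neq0$. When $m=0$, the set $S$ is empty. The hypersurface $Y$ above settles the case $(c,m)=(1,0)$, so assume $m+c\geq2$.

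Choose distinct $b_1,\ldots,b_{n+k}$ in $\CC$. If $m>0$, let $C$ be the line in $\GG_m^{n+k}$ with coordinates $z-b_i$, and let $p_i=e_i$. If $m=0$, let $C$ be the line in $\GG_m^{2(n+k)}$ with coordinates $z-b_i$ and $z-b_i-t$, and let $p_i=2e_i+e_i'$, where $e_i$ and $e_i'$ are the corresponding basis vectors. In either case, the points $P_i=(p_i,\ldots,p_i)$, for $1\leq i\leq k$, lie in the interiors of facets of $\Trop(C^d)$, and their affine span contains no other point of $\Trop(C^d)$.

Let $\pi$ be an integral linear map to $\RR^n$ that is general subject to sending all of the $P_i$ to one point $p$. Let $X$ be the closure of the image of $C^d$ under the corresponding monomial map, and let $\Sigma=\Trop(X)=\pi(\Trop(C^d))$. The edge directions of each factor map to a spanning set of $\RR^n$, so $X$ is nondegenerate of dimension $d$. Since $d<n$, the $P_i$ are the only points of $\Trop(C^d)$ that map to $p$. Hence, near $p$, the set $\Sigma$ is a union of $k$ affine spaces of codimension $c$ that meet transversely in dimension $m$.

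If $m=0$, let $\tau=\{p\}$. If $m>0$, then $\Sigma$ is a fan, and we let $\tau$ be a narrow $m$-dimensional simplicial cone around $p$ in this intersection. Let $S$ be the relative boundary of $\tau$. The transverse slice to $\tau$ in $\Sigma$ is the set of $(z_1,\ldots,z_k)\in(\RR^c)^k$ with some $z_i$ equal to zero. Taking the norms of the $z_i$ shows that its link retracts onto a $(k-2)$-sphere, so
\[
H^{k-1}(\Sigma\smallsetminus S,\Sigma\smallsetminus\tau;\QQ)\neq0.
\]
Theorem~\ref{thm:main}, applied with $k-1$ and the single convex set $\tau$, shows that $\widetilde H^{k-2}(\Sigma\smallsetminus\tau;\QQ)=0$. Therefore the displayed group injects into $H^{k-1}(\Sigma\smallsetminus S;\QQ)$.
\end{ex}

\section{Vanishing on spaces of valuations}

The proof has three steps. In this section we prove a vanishing theorem for the space of valuations on an algebraic closure of the function field of $X$. In Section~\ref{sec:acyclic} we push the constant sheaf forward from this space to a compactification of $\RR^n$, and obtain part (2) of Theorem~\ref{thm:main} from an estimate for tensor products. This estimate takes the place of the Bertini theorems used in \cite{CP,MY}. The fundamental group is treated in Section~\ref{sec:pi1}.

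Since $K$ is henselian, the Galois group preserves the valuation on an algebraic closure. Hence all geometric components of $X$ have the same tropicalization, as in \cite[Proposition~4]{CP}. We may therefore replace $X$ by one of them and extend scalars. From now on, $K$ is algebraically closed with value group $\RR$, valuation ring $V$, maximal ideal $\fm$, and residue field $\kappa$. We fix a prime $\ell$, which may equal the characteristic of $\kappa$, and set $\Lambda=\ZZ/\ell$. Cohomology has coefficients in $\Lambda$ unless otherwise indicated. It is \'etale cohomology for schemes, and sheaf cohomology for other spaces. We write $H^i_Y$ for cohomology with supports in a locally closed set $Y$, or in its preimage.

For a domain $A$, let $A^+$ be its integral closure in an algebraic closure of its fraction field. We use the same notation for integral schemes. The local rings of $A^+$ are strictly henselian, so the \'etale and Zariski cohomology of $\Lambda$ agree on such a scheme and on its subschemes. In particular, its nonempty open subsets are acyclic, because they are irreducible.

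Let $L$ be an algebraically closed extension of $K$. Let $Z(L)=Z(L/K)$ be the set of valuation rings $O$ of $L$ with $O\cap K=V$, with the topology generated by the sets $\{O: f\in O\}$. It is a spectral space, and is the inverse limit of the special fibers of the integral projective $V$-models of the finitely generated extensions of $K$ in $L$. For a $V$-subalgebra $A\subset L$, let $Z_A$ be the set of $O\in Z(L)$ that contain $A$.

\begin{lem}\label{lem:center}
The center map $\rho\colon Z_A\to\Spec(A^+/\fm A^+)$ satisfies $R\rho_*\Lambda=\Lambda$. If $A^+$ is local and dominates $V$, then $Z_A$ is acyclic. In particular, $Z(L)$ is acyclic.
\end{lem}

\begin{proof}
The stalk of $R\rho_*\Lambda$ at $\fp$ is the cohomology of $Z_R$, where $R=A^+_\fp$, so it is enough to show that $Z_R$ is acyclic. It is the inverse limit of the schemes $P^+\otimes_V\kappa$, where $P$ runs over the closures of $L$-points in products of copies of $\PP^1_R$. Since $R$ is strictly henselian, proper base change shows that both $P^+\otimes_V\kappa$ and $P^+$ have the cohomology of the fiber over the closed point of $\Spec R$. The lemma follows, because $P^+$ is acyclic.
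\end{proof}

The next lemma is the only place where the characteristic matters. For a geometric point $\bar x$ of a scheme, $H^i_{\bar x}$ denotes cohomology of the strict henselization with supports in the closed point. We use two known results about an excellent local domain $R$.

First, suppose $\ell$ is invertible in $R$, and let $\cF$ be a bounded constructible complex on $\Spec R$ with $H^i_{\bar x}(\cF)=0$ for all $x$ and all $i<\dim R_x$. Then, for $h\in R$, the local Lefschetz theorem says that
\begin{equation}\label{eq:lefschetz}
H^i_{\bar x}(\cF|_{\{h=0\}})=0\quad\text{for } i<\dim R_x-1.
\end{equation}
See \cite[Expos\'e~XIV]{SGA2}. In this generality, it follows by local duality from Gabber's affine Lefschetz theorem \cite[Expos\'es~XV and~XVII]{ILO}.

Second, if $R$ has residue characteristic $\ell$, then every system of parameters of $R$ is a regular sequence on the $\ell$-adic completion of $R^+$. This is due to Hochster and Huneke in equal characteristic \cite{HH} and to Bhatt in mixed characteristic \cite{Bhatt}; see \cite[Corollary~2.10]{BMP} for this formulation.

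\begin{lem}\label{lem:lefschetz}
Let $h,z_1,\ldots,z_s$ be part of a system of parameters in an excellent local domain $R$. Suppose $\ell$ is either invertible in $R$ or nilpotent in $R/h$. Then, for every maximal ideal $\fp$ of $R^+$,
\[
H^i_{\{z=0\}}(\Spec R^+_\fp/h)=0\quad\text{for } i<s.
\]
\end{lem}

\begin{proof}
Suppose $\ell$ is invertible, and let $\cF$ be the direct image of $\Lambda$ from $\Spec R^+$ to $\Spec R$. It is also the derived direct image from the geometric generic point. Hence it is a filtered colimit of derived direct images of $\Lambda$ from finite \'etale covers of regular open subsets. These satisfy the hypotheses for \eqref{eq:lefschetz}, by the finiteness and purity theorems \cite[Expos\'es~XIII and~XVI]{ILO}, so \eqref{eq:lefschetz} holds for $\cF$. Every point of $\{h=z=0\}$ has height at least $s+1$. Therefore the local cohomology sheaves of $\cF|_{\{h=0\}}$ along $\{z=0\}$ vanish in degrees less than $s$. The claim follows, since direct image along an integral morphism is exact and faithful.

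Now suppose $\ell$ is nilpotent in $R/h$. After replacing $R$ by a localization of a finite extension, and $h$ by one of its roots, we may assume that $h$ divides $\ell$. Then $R^+/h$ has characteristic $\ell$, and $z_1,\ldots,z_s$ is a regular sequence on it. So the local cohomology of the structure sheaf of $\Spec R^+_\fp/h$ along $\{z=0\}$ vanishes in degrees less than $s$. By the Artin--Schreier sequence, the same holds for $\Lambda$.
\end{proof}

Let $\Psi_A$ be the direct image of $\Lambda$ from $\Spec(A^+/\fm A^+)$ to $\Spec(A/\fm A)$. We say that a sheaf $\cF$ on a variety has \emph{full depth} if $H^i_{\bar x}(\cF)=0$ for all $x$ and all $i<\codim x$.

\begin{lem}\label{lem:depth}
Let $\varpi\in\fm$ be nonzero. Suppose that either $A=V[y_1,\ldots,y_r]$ and $h=\varpi$, or $A=V[g,h,y_2,\ldots,y_r]/(gh-\varpi)$. Then the restriction of $\Psi_A$ to the affine space $\{h=0\}\cong\mathbb A^r_\kappa$ has full depth.
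\end{lem}

\begin{proof}
Let $x$ be a point of codimension $s$, and lift a regular system of parameters at $x$ to $z_1,\ldots,z_s\in A$. It is enough to show that $H^i_{\{z=0\}}(\Spec A^+_\fp/h)=0$ for $i<s$ and all $\fp$ over $x$.

Write $V$ as a filtered union of local rings $R$ that are essentially of finite type over $\ZZ$, are dominated by $V$, and contain $\varpi$ and the coefficients of the $z_i$. Let $A_R$ be the $R$-algebra with the same presentation as $A$, so that $A^+$ is the union of the $A_R^+$. The ring $A_R/h$ is a polynomial ring over $R/\varpi$, and the $z_i$ form a regular sequence on its closed fiber at the image of $x$. By flatness, $h,z_1,\ldots,z_s$ is a regular sequence in the local ring of $A_R$ at that point. Moreover, $\ell$ is either a unit in $V$ or nilpotent in $V/\varpi$, so the same is true in $R$ once $R$ is large. Now apply Lemma~\ref{lem:lefschetz} and pass to the limit.
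\end{proof}

For a tuple $f=(f_1,\ldots,f_e)$ in $L^*$, let $B(f)$ be the closed set of those $O\in Z(L)$ whose maximal ideal contains every $f_j$.

\begin{prop}\label{prop:vanishing}
Let $r$ be the transcendence degree of $K(f)$ over $K$. Then $H^i_{B(f)}(Z(L))=0$ for $i<r$. Furthermore, if $f'_j=b_jf_j$ with each $b_j\in V$ nonzero, then the map $H^r_{B(f)}(Z(L))\to H^r_{B(f')}(Z(L))$ is injective.
\end{prop}

\begin{proof}
The special fiber of $\Spec V[f]$ has dimension at most $r$. Hence general $V$-linear combinations $y_1,\ldots,y_r$ of the $f_j$ are algebraically independent and have finitely many common zeros on this fiber. Within $B(y)$, the closed set $B(f)$ is defined by the open conditions that $O$ contain $V[f]$ and that its center be the origin. So cohomology with supports in $B(f)$ is a direct summand of cohomology with supports in $B(y)$. The latter vanishes in degrees less than $r$, by Lemmas~\ref{lem:center} and~\ref{lem:depth} for $V[y]$. This proves the first statement.

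Choose a nonzero $\varpi\in\fm$ divisible by every $b_j$. Then $B(f')\subset B(\varpi y)$, so it is enough to prove injectivity for the inclusion $B(y)\subset B(\varpi y)$. We may rescale one coordinate at a time, say the first. Set $g=\varpi y_1$, $h=1/y_1$, and $A=V[g,h,y_2,\ldots,y_r]$. The difference $B(g,y_2,\ldots,y_r)\smallsetminus B(y)$ is the preimage in $Z_A$ of the line
\[
Y=\{g=y_2=\cdots=y_r=0\}\subset\Spec(A/\fm A).
\]
By Lemma~\ref{lem:center}, it remains to show that $H^i_Y(\Psi_A)=0$ for $i<r$.

Let $j$ be the inclusion of $\{h\neq0\}$, and consider the sequence
\[
0\to j_!j^*\Psi_A\to\Psi_A\to\Psi_A|_{\{h=0\}}\to0.
\]
The line $Y$ meets $\{h=0\}$ only at the origin, so the third term has the required vanishing, by Lemma~\ref{lem:depth}. The same lemma shows that $\cF=j^*\Psi_A$ has full depth, because $A[1/h]$ is a localization of $V[y]$.

Filter $\cF$ by codimension of support. The graded pieces are direct sums, over points $x$, of the derived direct images of complexes of Galois modules with cohomology $H^*_{\bar x}(\cF)$. Each of these complexes has a resolution by coinduced modules in degrees at least $\codim x$. The derived direct image of a coinduced module is the direct image of a constant sheaf from $D^+\cap\{h\neq0\}$, where $D$ is the closure of $x$ in $\{g=0\}\cong\mathbb A^r_\kappa$. It therefore suffices to show that
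\[
H^i_Y(D^+,j_!\Lambda)=0\quad\text{for } i<\dim D.
\]
If $D$ is a point, there is nothing to prove. If $D=Y$, this holds because $D^+$ is connected and $h$ has a zero on it. Otherwise, $D^+$ and the complement of the preimage of $Y$ are both acyclic, so the group above equals $H^{i-1}_Y(D^+\cap\{h=0\})$. This vanishes for $i<\dim D$, by Lemma~\ref{lem:lefschetz} applied to $D$ at the origin.
\end{proof}

\section{Proof of acyclicity}\label{sec:acyclic}

Let $N=\RR^n$, $M=\QQ^n$, and $\Sigma=\Trop(X)$. Let $\Nbar$ be the closure of $N$ in the compact Hausdorff space $[-\infty,\infty]^M$, and write $\langle u,w\rangle$ for the coordinate of $w\in\Nbar$ indexed by $u\in M$. This pairing is additive in $u$ whenever the sum is defined. The topology has a basis of \emph{basic open sets}
\[
\Omega=\{w\in\Nbar:\langle u_j,w\rangle>a_j\text{ for }1\leq j\leq e\},
\]
with $u_j\in\ZZ^n$ and $a_j\in\RR$. We regard the inequalities as part of the data, and write $M_\Omega$ for the span of the $u_j$. We allow $e=0$, in which case $\Omega=\Nbar$.

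The closure in $\Nbar$ of a polyhedron is defined by the same weak inequalities as the polyhedron. This is because a point that nearly satisfies a system of linear inequalities is near a solution, with a uniform bound. Hence closure commutes with finite intersections of polyhedra. It follows that, if $Y$ is a finite union of polyhedra, then small basic neighborhoods of a point of $\overline Y$ meet $Y$ in nonempty star-shaped sets. Consequently, covering spaces of $Y$ extend to $\overline Y$, and
\begin{equation}\label{eq:closure}
H^*(\overline Y\cap W)=H^*(Y\cap W)\quad\text{for every open }W\subset\Nbar.
\end{equation}

In particular, $H^*_c(\Omega)=H^*(N,N\smallsetminus\Omega)$. Modulo $M_\Omega^\perp$, the convex set $\Omega\cap N$ contains no line. So $H^*_c(\Omega)$ is concentrated in degree $\dim M_\Omega$, and it is zero if this convex set is unbounded. The latter happens whenever the $u_j$ are linearly independent and $e\geq1$.

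Now let $L$ be any algebraically closed field containing $K(X)$, and let $x\in X(L)$ be the generic point. Define a continuous map $\trop\colon Z(L)\to[-\infty,\infty]^M$ by
\[
\langle u,\trop(O)\rangle=\sup\{\val(b): b\in K^*,\ x^u/b\in O\}
\]
for $u\in\ZZ^n$, extended to $M$ by homogeneity. Its image is $\Sbar$. Indeed, finitely many conditions $x^u/b\in O$ that hold for some $O$ also hold at some $K$-point of $X$, by the model completeness of algebraically closed valued fields \cite{Robinson}. Conversely, the image is compact, and it contains $\val(X(K))$, as one sees by composing $V$ with places centered at $K$-points.

We will study the complexes of sheaves
\[
G=R\trop_*\Lambda\qquad\text{and}\qquad Q=\operatorname{cone}(\Lambda\to G)
\]
on $\Nbar$. The restriction of $Q$ to $\Nbar\smallsetminus\Sbar$ is $\Lambda[1]$, and its restriction to $\Sbar$ lies in nonnegative degrees. By Lemma~\ref{lem:center}, $H^*(\Nbar,Q)=0$. A subspace $M'\subset M$ determines a quotient torus $T'$, and we write $r(M')$ and $c(M')$ for the dimension and codimension of $X'$ in $T'$. Both are nondecreasing functions of $M'$.

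\begin{lem}\label{lem:basic}
For every basic open set $\Omega$, we have $H^i_c(\Omega,G)=0$ for $i<r(M_\Omega)$. If $\Omega'\subset\Omega$ are defined using the same linearly independent vectors $u_1,\ldots,u_e$, with $e\geq1$, then
\[
H^i_c(\Omega,Q)=H^i_c(\Omega\smallsetminus\Omega',Q)=0\quad\text{for } i<r(M_\Omega).
\]
\end{lem}

\begin{proof}
Let $f_j=x^{u_j}/b_j$, where $\val(b_j)=a_j$. The set $\Omega$ is exhausted by the compact sets $\{\langle u_j,w\rangle\geq a_j+\epsilon\}$. Their preimages in $Z(L)$ are mutually cofinal with the sets $B(f/b)$, for nonzero $b\in\fm$. Hence
\[
H^i_c(\Omega,G)=\varinjlim_{\val(b)\to0}H^i_{B(f/b)}(Z(L)).
\]
By Proposition~\ref{prop:vanishing}, this vanishes for $i<r(M_\Omega)$, and $H^i_c(\Omega',G)\to H^i_c(\Omega,G)$ is injective for $i=r(M_\Omega)$. This proves both statements for $G$. In the second we may replace $G$ by $Q$, since $H^*_c(\Omega)$ and $H^*_c(\Omega')$ vanish.
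\end{proof}

The following estimate is the main step. Its proof is a polyhedral form of inversion for the Radon transform, in which the complement of the diagonal is resolved by the hyperplanes that separate two points.

\begin{prop}\label{prop:tensor}
Let $a$ be an integer-valued function on the nonzero subspaces of $M$. Let $\cF$ be a bounded below complex of sheaves of $\Lambda$-modules on $\Nbar$ such that $H^i_c(\Omega,\cF)=0$ whenever $M_\Omega\neq0$ and $i<a(M_\Omega)$. Then
\[
H^i(\Nbar,\cF\otimes Q)=0\quad\text{for } i<\min_{M'\neq0}\bigl(a(M')-c(M')\bigr).
\]
\end{prop}

\begin{proof}
Let $\mu$ be the minimum in the statement, and let $U$ be the complement of the diagonal in $\Nbar\times\Nbar$. By the K\"unneth formula, $\cF\boxtimes Q$ has no cohomology on $\Nbar\times\Nbar$. So we must show that $H^i_c(U,\cF\boxtimes Q)=0$ for $i\leq\mu$.

For a nonzero pointed rational cone $C$ in $M_\RR\times\RR$, let
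\[
U_C=\{(w,w'):\langle u,w\rangle>t>\langle u,w'\rangle\text{ for all nonzero rational }(u,t)\in C\}.
\]
It is enough to check these inequalities on generators of $C$, so $U_C$ is an open subset of $U$. It is empty if $C$ contains a ray of the axis $0\times\RR$. For a complete fan $\Theta$ of pointed rational cones, let $\mathcal C_\Theta$ be the complex whose term in degree $-j$ is
\[
\bigoplus_{C\in\Theta,\ \dim C=j+1}\Lambda_{U_C}\qquad(j\geq0),
\]
with the cellular boundary maps. Here $\Lambda_{U_C}$ is the constant sheaf extended by zero. Subdivision of cones gives maps between these complexes, compatible with their augmentations to $\Lambda_U$.

We claim that $\varinjlim_\Theta\mathcal C_\Theta\to\Lambda_U$ is a quasi-isomorphism. The stalk of $\mathcal C_\Theta$ at $(w,w')\in U$ is the chain complex of the spherical complex formed by the cones $C\in\Theta$ with $(w,w')\in U_C$. Since $w\neq w'$, this spherical complex is nonempty once $\Theta$ is fine enough. By additivity, its rays generate a pointed cone $C^*$ with $(w,w')\in U_{C^*}$. Its reduced homology therefore maps to zero in any refinement in which $C^*$ is a union of cones. This proves the claim.

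Cohomology on a compact Hausdorff space commutes with filtered colimits. So it is enough to show that $(\cF\boxtimes Q)\otimes\mathcal C_\Theta$ has no cohomology in degrees at most $\mu$, for a cofinal collection of fans $\Theta$. Choose a nonempty finite set of rational linear functions on $M_\RR$, and a complete rational simplicial fan $\Phi$ on each cone of which they are totally ordered. Let $\Theta$ be obtained by cutting the cylinders $D\times\RR$, for $D\in\Phi$, along the graphs of these functions. Such fans are cofinal.

Filter $\mathcal C_\Theta$ by the dimension of the projection $D$ of $C$. The graded pieces are direct sums of complexes indexed by the nonzero cones $D\in\Phi$. Fix one such cone, with generators $u_1,\ldots,u_e$ spanning $M'\subset M$. Let $\phi_0\leq\cdots\leq\phi_s$ be the distinct restrictions of our functions to $D$, and set
\[
\Omega^+_l=\{w:\langle u_j,w\rangle>\phi_l(u_j)\text{ for all }j\},\qquad
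\Omega^-_l=\{w:\langle u_j,w\rangle<\phi_l(u_j)\text{ for all }j\}.
\]
The graph of $\phi_l$ contributes the constant sheaf on $\Omega_l^+\times\Omega_l^-$, in degree $1-e$. The band between $\phi_{l-1}$ and $\phi_l$ contributes the constant sheaf on $\Omega^+_l\times\Omega^-_{l-1}$, in degree $-e$. The two remaining cones over $D$ contain vertical rays and contribute nothing.

Filter this complex by $l$, pairing each band with the graph above it. The resulting pieces are quasi-isomorphic to the constant sheaves on
\[
\Omega_l^+\times(\Omega_l^-\smallsetminus\Omega_{l-1}^-),
\]
placed in degree $1-e$, where $\Omega^-_{-1}$ is empty. By Lemma~\ref{lem:basic} and the K\"unneth formula, their tensor products with $\cF\boxtimes Q$ have cohomology only in degrees at least
\[
a(M')+r(M')+1-e=a(M')-c(M')+1>\mu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We first show that, for $j\geq1$ and every basic open set $\Omega$,
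\begin{equation}\label{eq:power}
H^i_c(\Omega,Q^{\otimes j})=0\quad\text{for } i<\min\{\dim M'-j\,c(M'): M'\supset M_\Omega,\ M'\neq0\}.
\end{equation}
We have already seen this for $j=0$ when $M_\Omega\neq0$. For the induction step, apply Proposition~\ref{prop:tensor} to the extension by zero of $Q^{\otimes(j-1)}|_\Omega$. Its hypothesis holds with $a(M')$ equal to the minimum of $\dim M''-(j-1)c(M'')$ over $M''\supset M_\Omega+M'$. Since $c(M')\leq c(M'')$, we obtain \eqref{eq:power}.

Set $\cF=Q^{\otimes k}$. Since $X$ is $k$-thick, \eqref{eq:power} gives $H^i(\Nbar,\cF)=0$ for $i\leq0$. It also gives $H^i_c(\Omega,\cF)=0$ for $i<m$ whenever $M_\Omega=M$.

Next we remove $S$. A closed line-free convex set is the intersection of the line-free polyhedra that contain it, and cycles have compact support. So we may assume that the convex sets in $S$ are line-free polyhedra. For any line-free polyhedron $P$, we have
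\begin{equation}\label{eq:polyhedron}
H^i_{\overline P}(\cF)=0\quad\text{for } i<m.
\end{equation}
Indeed, $R\Gamma_{\overline P}(\cF)$ is the derived inverse limit of the complexes $R\Gamma_c(\Omega_\epsilon,\cF)$, where $\Omega_\epsilon$ is obtained by relaxing the inequalities of $P$ by $\epsilon$. By induction and the Mayer--Vietoris sequence, cohomology with supports in a union of $q$ such closures vanishes for $i<m-q+1$.

Now subdivide $S$ into line-free polyhedra, so that the union of the given convex sets is a subcomplex. The remaining cells have dimension at most $m-2$. For any cell $\sigma$, \eqref{eq:polyhedron} and induction on dimension show that cohomology with supports in $\overline\sigma\smallsetminus\overline{\partial\sigma}$ vanishes for $i<m-\dim\sigma$. Altogether, $H^i_{\overline S}(\cF)=0$ for $i\leq1$. Setting $W=\Nbar\smallsetminus\overline S$, we conclude that
\[
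H^i(W,\cF)=0\quad\text{for } i\leq0.
\]
The constant sheaf satisfies \eqref{eq:polyhedron} with $n=m+kc$ in place of $m$. So the same argument shows that $\widetilde H^i(W)=0$ for $i\leq kc$, and in particular for $i<k$.

The restriction of $\cF$ to $\Nbar\smallsetminus\Sbar$ is $\Lambda[k]$, so there is an exact sequence
\[
H^{i-1}(W\cap\Sbar,\cF)\to H^{i+k}(W,W\cap\Sbar)\to H^i(W,\cF).
\]
For $i\leq0$, the first term vanishes because $\cF|_{\Sbar}$ lies in nonnegative degrees, and we have just seen that the last term vanishes. Hence $H^i(W,W\cap\Sbar)=0$ for $i\leq k$. By \eqref{eq:closure}, it follows that $\widetilde H^i(\Sigma\smallsetminus S;\ZZ/\ell)=0$ for $i<k$. This holds for every prime $\ell$, and $\Sigma\smallsetminus S$ has finitely generated homology, so its reduced integral homology vanishes in the same range.
\end{proof}

\section{Proof of simple connectivity}\label{sec:pi1}

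By part (2) and the Hurewicz theorem, part (1) of Theorem~\ref{thm:main} will follow once we show that $\Gamma=\pi_1(\Sigma)$ is trivial when $X$ is $2$-thick. We assume this thickness for the rest of the paper. We already know that $H_1(\Sigma;\ZZ)=0$, so it is enough to show that $\Gamma$ is abelian. We use the division map $X\times X\to T$, in the spirit of \cite{FH,Debarre}. Since we do not know that $\Gamma$ is residually finite, we must allow infinite covers. We handle these by deformation and chains of fibers, as in the construction of the Shafarevich map \cite{Campana,Kollar}.

For a set $A$ with an action of $\Gamma$, let $\cE_A$ be the corresponding locally constant sheaf of sets on $\Sbar$.

\begin{lem}\label{lem:descent}
Let $L$ be an algebraically closed field containing $K(X)$. Then every section of $\trop^*\cE_A$ over $Z(L)$ is pulled back from $\Sbar$, and hence corresponds to a fixed point in $A$.
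\end{lem}

\begin{proof}
Since $Q$ has no global cohomology, $H^i(\Nbar,G\otimes Q)=H^i(\Nbar,Q^{\otimes2})$, which vanishes for $i\leq0$ by \eqref{eq:power}. Hence $H^0(\Nbar,G\otimes G)=\Lambda$. In other words, if $G^0$ is the sheaf of rings $\trop_*\Lambda$, then all global sections of $G^0\otimes G^0$ are constant.

Let $s$ be a section of $\trop^*\cE_A$, and trivialize $\cE_A$ on a compact neighborhood of a point $w\in\Sbar$. On the preimage of this neighborhood, $s$ takes finitely many values $a\in A$. Let $e_a$ be the section of $G^0$ given by the indicator function of $\{s=a\}$. The sum $\sum_a e_a\otimes e_a$ does not depend on the trivialization. It therefore defines a nonzero global idempotent in $G^0\otimes G^0$, which must be $1$. So $e_a\otimes e_b=0$ for $a\neq b$, and only one $e_a$ has nonzero germ at $w$. Thus $s$ is constant over a neighborhood of $w$.
\end{proof}

We will also apply this lemma after extending scalars to an algebraically closed field $K'$ with a real valuation extending that of $K$. This changes neither $\Sigma$ nor thickness. Note that $Z(L/K')$ is a fiber of the restriction map $Z(L/K)\to Z(K'/K)$.

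From now on, let $x$ and $y$ be independent generic points of $X$, and let $L$ be an algebraic closure of $K(x,y)$. Let $L_0$ and $L_1$ be the algebraic closures in $L$ of $K(x/y)$ and $K(x)$, respectively.

\begin{lem}\label{lem:intersection}
The intersection $L_0\cap L_1$ is $K$.
\end{lem}

\begin{proof}
Otherwise it contains an algebraically closed field $K'$ of transcendence degree $1$ over $K$. Give $K'$ a real valuation extending that of $K$, and let $X_1\subset X_{K'}$ be the subvariety with generic point $x$. Its image in the quotient torus given by $M'$ has dimension at least $r(M')-1$. Let $G_1$ be the complex attached, as in Section~\ref{sec:acyclic}, to any translate of $X_1$. By Lemma~\ref{lem:basic}, Proposition~\ref{prop:tensor} applies to $G_1$ with $a=r-1$. Since
\[
r(M')-1-c(M')=\dim M'-2c(M')-1\geq0,
\]
we get $H^{-1}(\Nbar,G_1\otimes Q)=0$. So $H^0(\Nbar,G_1)=\Lambda$ injects into $H^0(\Nbar,G_1\otimes G)$, and the supports of $G_1$ and $G$ intersect.

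Thus every translate of $\Trop(X_1)$ meets $\Sigma$, and hence the division map $X_1\times X_{K'}\to T_{K'}$ is dominant. Now $(x,y)$ is the generic point of the source, so $K'(x/y)$ has transcendence degree $n$ over $K'$. This is impossible, since $L_0$ has transcendence degree at most $n$ over $K$.
\end{proof}

The points $x$ and $y$ give two maps $Z(L)\to\Sbar$. Let $E_1$ and $E_2$ be the $\Gamma$-torsors on $Z(L)$ obtained by pulling back the universal cover, and let $I$ be the sheaf of isomorphisms of torsors from $E_1$ to $E_2$. For $O\in Z(L_0)$, recall that $Z_O$ is the set of rings in $Z(L)$ that contain $O$. It is connected, by Lemma~\ref{lem:center}.

\begin{prop}\label{prop:fibers}
For every $O\in Z(L_0)$, the restriction of $I$ to $Z_O$ is constant.
\end{prop}

\begin{proof}
On the nonempty quasicompact open set where the coordinates of $x/y$ are units, the two maps to $\Sbar$ agree, so $I$ has a section there. The torsors are given by locally constant cocycles on a finite cover by quasicompact open sets. So they descend, together with this section, to the special fiber of a model.

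We may therefore choose a dominant morphism $\cX\to\cW$ of proper integral $V$-models of finitely generated extensions of $K$ in $L$ and $L_0$, with the following properties. The sheaf $I$ comes from a Zariski locally trivial cover $J\to\cX_\kappa$, and $J$ has a section over the preimage of a nonempty open subset of $\cW_\kappa$. After enlarging the function field of $\cW$, we may assume that the generic fiber of $\cX\to\cW$ is geometrically integral. The reduced fiber theorem then says that, after an alteration of $\cW$ and a modification of $\cX$, the morphism becomes flat with geometrically reduced fibers \cite{BLR}, \cite[Theorem~3.5.5]{Temkin}. We assume this has been done.

Regard $J$ as a scheme, \'etale and separated over $\cX_\kappa$. Let $J'$ be the set of its points that lie on a section of $J$ over a geometric fiber of $\cX_\kappa\to\cW_\kappa$. This set is nonempty. It is open because, by proper base change for $H^0$, such a section extends over an \'etale neighborhood in $\cW_\kappa$.

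We claim that $J'$ is stable under specialization, and hence closed, since $J$ is locally noetherian. Represent a specialization from a point of $J'$ by a map $\Spec R\to J$, where $R$ is a discrete valuation ring over whose fraction field the section is defined. Base change along $\Spec R\to\cW_\kappa$. The image of the section is open and closed in the generic fiber of $J_R$. Since $J_R$ is flat over $R$ with reduced special fiber, idempotents on its generic fiber extend. So the closure of this image is open and closed in $J_R$. It is a cover of $\cX_R$ that has degree $1$ over the dense generic fiber, and is therefore a section. It contains the given $R$-point, which proves the claim.

Thus $J'$ is a nonempty subcover over the connected scheme $\cX_\kappa$. Let $K'$ be the algebraic closure of $K(y)$, with a real valuation extending that of $K$. On $Z(L/K')$ the torsor $E_2$ is constant, so $I\cong E_1$. The pullback of $J'$ is then a section of $\trop^*\cE_A$, where $A$ is the set of subsets of $\Gamma$. By Lemma~\ref{lem:descent} over $K'$, it corresponds to a nonempty subset of $\Gamma$ that is invariant under translation. Hence $J'=J$.

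Finally, $O/\fm O$ is strictly henselian with algebraically closed residue field. By proper base change, sections of $J$ over the closed fiber of $\cX_\kappa\times_{\cW_\kappa}\Spec(O/\fm O)$ extend to the whole scheme, and these pull back to $Z_O$. So, at a point of $Z_O$ lying over $O$, every germ of $I$ extends to a section over $Z_O$. The same holds at any other point of $Z_O$. Indeed, the union of the extended sections is a subcover that is Zariski locally all of $J$ near the closed fiber, and hence everywhere, by properness. To see the local assertion, note that the spectrum of the local ring at a point of the closed fiber is connected, so $J$ and each section are constant on it. Since $Z_O$ is connected, $I$ is constant on $Z_O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
For $k=1$ this is contained in part (2), so suppose $k\geq2$. Let $A$ be a conjugacy class in $\Gamma$, with the action by conjugation. We must show that $A$ has a fixed point.

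Let $\cE$ be the pullback of $\cE_A$ to $Z(L_1)$. Its pullback to $Z(L)$ is a locally constant subsheaf of the sheaf of automorphisms of $E_1$. On each $Z_O$, a section of $I$ identifies this sheaf of automorphisms with $I$. So the pullback of $\cE$ is constant on $Z_O$, by Proposition~\ref{prop:fibers}. The stalk at $O$ of its direct image $\cE'$ on $Z(L_0)$ is its set of sections over $Z_O$. It follows that $\cE$ and $\cE'$ have isomorphic pullbacks to $Z(L)$.

We now construct a chain of fields $F_0,F_1,\ldots$ inside a large algebraically closed field, which are alternately copies of $L_1$ and $L_0$. Start with $F_0=L_1$. Given the embedding of $L_1$ or $L_0$ with image $F_j$, extend it to an embedding of $L$ whose image is algebraically disjoint from $F_0\cdots F_j$ over $F_j$. Let $F_{j+1}$ be the image of the other subfield. By Lemma~\ref{lem:intersection}, $F_j\cap F_{j+1}=K$.

Let $d_j$ be the transcendence degree of $F_j(x)$ over $F_j$. By disjointness, it is also the transcendence degree of $x$ over $F_jF_{j+1}$, so $d_j\leq d_{j+1}\leq d$. Choose $j$ with $d_j=d_{j+1}$. The subvariety of $T$ with generic point $x$ over $F_jF_{j+1}$ is then defined over both $F_j$ and $F_{j+1}$. Its smallest field of definition lies in their intersection $K$, so this subvariety is $X$. In other words, $x$ is a generic point of $X$ over $F_j$.

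Let $F$ be the algebraic closure of $F_0\cdots F_j$. The copies of $\cE$ and $\cE'$ on $Z(F_0),\ldots,Z(F_j)$ all have isomorphic pullbacks to $Z(F)$. So the pullback of $\cE$ from $Z(F_0)$ is constant on every fiber of $Z(F)\to Z(F_j)$. In particular, it has a section over $Z(F/F_j)$, for any real valuation on $F_j$ extending that of $K$. By Lemma~\ref{lem:descent} over $F_j$, the set $A$ has a fixed point. Hence $\Gamma$ is abelian, and the theorem follows.
\end{proof}

The proof of Proposition~\ref{prop:fibers} uses the properness of the fibers of $\cX\to\cW$, which is lost when $S$ is removed. For this reason, we have proved part (2) of Theorem~\ref{thm:main} only for homology.

\begin{question}
In the situation of Theorem~\ref{thm:main}(2), with $k\geq2$, is $\Trop(X)\smallsetminus S$ simply connected?
\end{question}

\end{document}
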